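\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\rsb}{{\sc rsb}}

\begin{document}

\title{The negative complexity of the hard-core model\\ as an exact rate function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every degree $d\ge20$, the whole negative branch of the one-step replica symmetry breaking complexity is shown to give the probability that a random $d$-regular graph has an atypically large independent set. For $3\le d\le19$ the formula fails at the start of the branch and holds on an explicit final part. On cubic graphs it holds precisely from density $19/42$ onwards.
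\end{abstract}

\section{Introduction}

The cavity method attaches to a disordered optimization problem a {\it complexity}, the exponential rate of the number of its states of given density. Past the typical optimum this rate is negative. Rivoire \cite{Riv04} proposed that it then measures the probability of rare samples. He checked this along the whole curve for the random energy model. For the hard-core model on random regular graphs he checked it at one point, the end of the curve, where the rare graphs are bipartite. Elsewhere he expected corrections, since the one-step replica symmetry breaking (1-\rsb) solution is unstable at large values of its parameter $y$.

Large deviations of diluted models were later studied by non-rigorous cavity and replica methods \cite{Riv05,PR}. Rigorous formulas for fractional moments and upper tails exist for fully connected spin glasses \cite{Tal,CGKLM}. For the hard-core model, the rigorous work has concerned the other end of the negative branch, the typical density. Ding, Sly and Sun \cite{DSS} proved its 1-\rsb\ value for large $d$. Cs\'oka and Harangi \cite{CH} recently extended this to all $d\ge20$, the range predicted in \cite{BKZZ}, while Harangi \cite{Har} had disproved it for $d\le19$.

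We determine here the rate function between these two end points. For $d\ge20$ it is the 1-\rsb\ complexity, with no correction. The proof reduces the question to an inequality for one random variable. Its two sides are related by a duality, which settles the case of large $y$. The inequality can also be transported between degrees and interpolated in $y$. The typical densities in the degrees $d,d+1,\dots$ then control the rare graphs of degree $d$.

Sec.~\ref{sec:cavity} recalls the cavity formulas and Sec.~\ref{sec:results} states the results. The reduction is carried out in Sec.~\ref{sec:hardcore}, and the inequality is proved in Sec.~\ref{sec:validity}. An appendix contains estimates on the line of zero complexity.

\section{Random regular graphs and the cavity method}\label{sec:cavity}

Let $d=k+1\ge3$, and let $G_N$ be a uniform simple $d$-regular graph on $N$ vertices, with $dN$ even. It is a uniform pairing of $dN$ half-edges conditioned to be simple, an event of probability bounded below \cite{Bol}. We write $\alpha(G)$ for the largest size of an independent set, excluding vertices that carry a loop.

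The 1-\rsb\ equation of \cite{Riv04}, $p=(1-p^k)/(1+(e^y-1)p^k)$, is solved in terms of a parameter $r>0$ by
\begin{equation}\label{eq:param}
p=1-q=\frac1{1+r},\qquad \lambda=e^y=r\big[(1+r)^k-1\big].
\end{equation}
We always assume $\lambda>1$. Put $\theta=1-1/\lambda$, $Z_v=1+(\lambda-1)p^d$ and $Z_e=1-\theta q^2$. Then $Z_v=Z_e/(1-\theta q)$ and $\lambda p^k/Z_v=q/Z_e$. The potential (written $-y\phi(y)$ in \cite{Riv04}), the density and the complexity are
\begin{equation}\label{eq:cavity}
\Phi=\ln Z_v-\frac d2\ln Z_e,\qquad
\rho=\frac{pq+dq^2/(2\lambda)}{Z_e},\qquad \Sigma=\Phi-y\rho .
\end{equation}
As $r\to\infty$, $\rho\to1/2$ and $\Sigma\to-(d/2-1)\ln2$, which is the point verified in \cite{Riv04}. The instability of the second kind \cite{BKZZ} is governed by the decreasing function
\[
\chi(r)=k^2r^2/\lambda .
\]

We use the following results of \cite[Theorem 1.1, Sec.~1.2 and Lemma 3.2]{CH}.
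\begin{itemize}
\item[(a)] $\Sigma$ has a unique zero $r_d$. On the half-line $\{\chi\le1\}$, $\rho$ is strictly increasing and $\Sigma$ is strictly decreasing.
\item[(b)] $\chi(r_d)>1$ for $d\le19$ and $\chi(r_d)<1$ for $d\ge20$. For $d=20$, $0.99141<\chi(r_{20})<0.99142$.
\item[(c)] For $d\ge20$, $\alpha(G_N)/N\to\rho(r_d)$ in probability.
\end{itemize}
The proof of (c) in \cite{CH} is computer-assisted; for large $d$, (c) is due to \cite{DSS}. The {\it negative branch} is the part $r\ge r_d$ of the curve $(\rho,\Sigma)$.

\section{Complexity and large deviations}\label{sec:results}

The relations to be established are
\begin{equation}\label{eq:main}
\lim_{N\to\infty}\frac1N\ln\Pp\big(\alpha(G_N)\ge\rho(r)N\big)=\Sigma(r),\qquad
\lim_{N\to\infty}\frac1N\ln\E\,e^{y\alpha(G_N)}=\Phi(r).
\end{equation}

\begin{theorem}\label{thm:main}
For every $d\ge20$, Eqs.~(\ref{eq:main}) hold for all $r\ge r_d$, that is, at every density from the typical one up to $1/2$.
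\end{theorem}

\begin{theorem}\label{thm:small}
Let $d\ge3$.

(i) If $\chi(r)>1$, both upper limits in (\ref{eq:main}) are strictly smaller than the right-hand sides.

(ii) Eqs.~(\ref{eq:main}) hold if, with $s=\sqrt{1+r}$,
\begin{equation}\label{eq:star}
\sum_{j=1}^k\min(1,W_j)\le\frac d2,\qquad
W_j=\frac{1+s+\dots+s^{j-1}}{(1+s^2+\dots+s^{2k-2})^{1/2}} .
\end{equation}
This is the case for $d\ge4$ and $r\ge3$, which covers all densities in $[0.44,1/2)$.

(iii) For $d=3$, Eqs.~(\ref{eq:main}) hold if and only if $r\ge2$. The threshold is at $y=\ln16$, $\rho=19/42$.
\end{theorem}

By (b), the entire negative branch is therefore correct {\it if and only if} $d\ge20$. Theorem~\ref{thm:small} does not use (c).

Both theorems rest on one criterion. Let $x_1,\dots,x_d$ be independent with law $\pi$ on $[0,1]$ and mean $q$, and let $P=\prod_j(1-x_j)$. For $0<w\le1$, the two-step bound is
\[
\Psi(w)=\ln\E\big[1+(e^{y/w}-1)P\big]^w-\frac d2\ln\E\big[1-(1-e^{-y/w})x_1x_2\big]^w .
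\]
Clearly $\Psi(1)=\Phi$. Put $\cH(\pi)=\Psi'(1)$. With $\psi(z)=z\ln z$,
\begin{equation}\label{eq:H}
\cH(\pi)=\frac{\E\psi(1+(\lambda-1)P)}{Z_v}-\frac d2\,\frac{\E\psi(1-\theta x_1x_2)}{Z_e}-y\rho .
\end{equation}
Let $\cH^*$ be the supremum over all $\pi$ of mean $q$. The Bernoulli law gives $\cH=0$, so $\cH^*\ge0$. We call $(d,y)$ {\it valid} if $\cH^*=0$.

\begin{proposition}\label{prop:crit}
(i) $\limsup N^{-1}\ln\E e^{y\alpha(G_N)}\le\Phi$, with strict inequality if $\cH^*>0$.

(ii) If $\chi\le1$, then for every $\delta_0>0$,
\[
\liminf N^{-1}\ln\Pp\big(\alpha(G_N)\ge(\rho-\delta_0)N\big)\ge\Sigma-\cH^* .
\]
\end{proposition}

We shall see that validity forces $\chi\le1$. Consequently, {\it if $(d,y')$ is valid for all $y'\ge y$, then (\ref{eq:main}) holds at $y$}. The upper bounds follow from (i) and Markov's inequality. For the lower bounds, apply (ii) at $r'>r$, where $\rho(r')>\rho(r)$, and let $r'\downarrow r$.

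\section{Hard-core model}\label{sec:hardcore}

\subsection{The cavity approach}

We prove Proposition~\ref{prop:crit}(i) by interpolation \cite{FL}, in the random walk form of \cite{Sal,LO}, applied to an exponential moment. It suffices to bound the upper limit by $\Psi(w)$ in the pairing model, since $\Psi(w)<\Phi$ for $w<1$ close to $1$ when $\cH(\pi)>0$.

Choose uniformly $i$ disjoint pairs of half-edges, to form edges, and $j$ further half-edges. Give each of the latter an independent field $x\sim\pi$, and let it delete its vertex with probability $x$. Let $\Xi$ be the average of $e^{y\alpha/w}$ over these deletions and $\langle\cdot\rangle$ the corresponding weighted average. Put $\mathcal F(i,j)=\ln\E\,\Xi^w$.

Let $n_0=dN-2i-j$ be the number of unused half-edges. For such a half-edge $h$, let $\sigma_h$ indicate that its vertex lies in every maximum independent set. Deleting this vertex lowers $\alpha$ by $\sigma_h$, and joining $h$ to $h'$ lowers it by $\sigma_h\sigma_{h'}$. Write
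\[
1-\big[1-(1-e^{-y/w})z\big]^w=\sum_{n\ge1}\beta_nz^n,\qquad\beta_n\ge0 .
\]
Let $m_n=\E x^n$, and let $O_n$ be the mean over $h$ of $\sigma_h^1\cdots\sigma_h^n$, for $n$ replicas. With $\E'$ the expectation tilted by $\Xi^w$,
\begin{align*}
e^{\mathcal F(i+1,j)-\mathcal F(i,j)}&=1-\textstyle\sum_n\beta_n\E'\langle O_n^2\rangle+O(1/n_0),\\
e^{\mathcal F(i,j+1)-\mathcal F(i,j)}&=1-\textstyle\sum_n\beta_nm_n\E'\langle O_n\rangle .
\end{align*}
Put $z_e=1-\sum_n\beta_nm_n^2$. All three quantities are at least $e^{-y}$. From $O_n^2+m_n^2\ge2m_nO_n$ and the arithmetic-geometric mean inequality,
\[
\mathcal F(i,j+1)\ge\tfrac12\mathcal F(i+1,j)+\tfrac12\mathcal F(i,j)+\tfrac12\ln z_e-O(1/n_0).
\]
Start from $(0,dN-\lceil N^{2/3}\rceil)$, and replace the fields one by one by an edge or by nothing, with equal probabilities. Then $n_0$ performs a simple random walk. It stays between $N^{2/3}/2$ and $2N^{2/3}$, except with probability $e^{-\Omega(N^{1/3})}$. Since $\mathcal F$ is $y$-Lipschitz,
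\[
\mathcal F(dN/2,0)\le\mathcal F(0,dN)-\tfrac{dN}2\ln z_e+o(N)=N\Psi(w)+o(N).
\]
The left-hand side is $\ln\E e^{y\alpha}$. \qed

\subsection{A combinatorial approach}

We now prove Proposition~\ref{prop:crit}(ii). We plant a frozen configuration \cite{DSS} and estimate its cost by adding two vertices at a time. This follows the scheme of \cite{ASS}, as used for planted models in \cite{CKPZ}. The encoding of configurations is that of \cite{CH}, where a relative entropy criterion of the same kind gives the typical density. We give a complete argument, since we need the exponential rate.

Fix a small $\delta>0$. Constants $\ell$ and $T_0$ (large) and $\varepsilon,s_0,s_1$ (small) are chosen in the order $\ell,\varepsilon,T_0,s_0,s_1$, and $N\to\infty$ last. We write $o_\delta(1)$ for a quantity that these choices make tend to zero with $\delta$. Constants $C$ depend only on $d$ and $r$.

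\paragraph{The planted ensemble.}
A {\it marking} $\eta$ gives each half-edge $h$ an incoming bit $b_h$. The outgoing bit $a_h$ is $1$ if all other incoming bits at the same vertex vanish, and $0$ otherwise. We call $(a_h,b_h)$ the {\it letter} of $h$, and the vector $\eta_v\in\{0,1\}^d$ of incoming bits the {\it star} of $v$. Under the star law
\[
P_\star(b)=\lambda^{\mathbf 1\{b=0\}}q^{|b|}p^{d-|b|}/Z_v,
\]
each letter has law $\mu(a,b)=\lambda^{-ab}q^{a+b}p^{2-a-b}/Z_e$.

Let $G$ be a uniform partial pairing with $m$ edges and $n_0=dN-2m=2\varepsilon N+O(1)$ {\it free} half-edges. Let $X\in\mathbb R^8$ list the letter counts on paired half-edges minus $2m\mu$, and those on free half-edges minus $n_0\mu$. With $M=1+1/\min\mu$, put
\[
w(G,\eta)=e^{-M|X|^2/N}\prod_vP_\star(\eta_v)\prod_{\{h,h'\}\in G}\frac{\mathbf 1\{(a_h,b_h)=(b_{h'},a_{h'})\}}{\mu(a_h,b_h)} ,
\]
and $Z=\sum_\eta w\le e^{CN}$. Let $Q$ be the law of $(G,\eta)$ proportional to $\Pp(G)w(G,\eta)$.

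Fix the empirical law $\hat P$ of the stars, and the empirical letter laws $\mu_E,\mu_F,\bar\mu$ of the paired, free and all half-edges. By Stirling's formula, a feasible choice contributes to $\E Z$ a factor $N^{O(1)}$ times the exponential of
\[
-N\KL(\hat P\|P_\star)-2m\KL(\mu_E\|\bar\mu)-n_0\KL(\mu_F\|\bar\mu)+m\KL(\mu_E\|\mu)-M|X|^2/N .
\]
The fourth term is at most $|X|^2/(N\min\mu)$, and the exponent is $O(1)$ when all counts are within $O(1)$ of their ideal values. Hence
\begin{equation}\label{eq:annealed}
\E Z=N^{O(1)},\qquad \E_Q\exp\big[N\KL(\hat P\|P_\star)+|X|^2/N\big]\le N^{O(1)} .
\end{equation}

\paragraph{Local structure.}
Flipping $b_h$ changes $a_{h'}$, for $h'\ne h$ at the same vertex, exactly when the remaining incoming bits there vanish. The partners of these $h'$ are the {\it children} of $h$. Iteration defines the {\it influence tree} of $h$. Call $h$ {\it good} if this tree has no generation $\ell$ and the ball of radius $\ell+1$ around $h$ is a tree.

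Suppose each new star is drawn from $P_\star$, conditioned on the required letter. A half-edge with $a=1$ then has $k$ children, all with $a=0$. A half-edge with $a=0$ has one child, with $a=1$, with probability $kqp^{k-1}/(1-p^k)=\chi/k$, and none otherwise. Since $\chi\le1$, this process dies out. Choose $\ell$ so that it reaches generation $\ell$ with probability below $\delta/2$, whatever the first star.

Under $Q$, given $\eta$ and the set of free half-edges, $G$ is a uniform compatible matching. If $\hat P$ is within $\varepsilon$ of $P_\star$, each step of the exploration is within $O(\varepsilon)$ of the above law, except that free half-edges end a branch. So each half-edge is good with probability at least $1-\delta$. A switching of two edges changes the number of good half-edges by $O(1)$. Azuma's inequality and (\ref{eq:annealed}) show that the following event fails with exponentially small $Q$-probability:
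\begin{quote}
$\mathcal A$: $\hat P$ is within $\varepsilon$ of $P_\star$, and the proportion of good half-edges is at least $1-2\delta$, both overall and among the free ones.
\end{quote}

\paragraph{The independent set.}
The vertices with zero star are pairwise non-adjacent. The edges with letter $(1,1)$ form a matching, and their ends are not adjacent to a zero star. Let the height of such an end be the height of the influence tree of its $(1,1)$ half-edge. From each matching edge select an end of smallest height, if that height is finite.

Write $u'$ for the mate of $u$. If selected ends $u,v$ were adjacent, we would get
\[
\mathrm{ht}(u)>\mathrm{ht}(v')\ge\mathrm{ht}(v)>\mathrm{ht}(u')\ge\mathrm{ht}(u),
\]
which is impossible. Since $P_\star(0)+\frac12P_\star(|b|=1)=\rho$, on $\mathcal A$ we obtain an independent set of size $(\rho-o_\delta(1))N$. Pairing the free half-edges uniformly costs at most $n_0/2$ of its vertices.

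The completed graph is simple with $Q$-probability bounded below. Indeed, given $\eta$ and the free set, it consists of four uniform matchings of linear size. The number $Y$ of loops and repeated edges has bounded mean. Switching such an edge with a distant simple edge of its class lowers $Y$ by one. This can be done in $\Omega(N)$ ways and undone in $O(N)$ ways, so $Q(Y=i)=O(Q(Y=i-1))$ for each fixed $i\ge1$.

Let $\mathcal B$ be the event that the completed pairing is simple and has $\alpha\ge(\rho-o_\delta(1))N$. We have shown that $\E[Z\mathbf 1_{\mathcal B}]=\Omega(\E Z)$. By H\"older's inequality, for $s\in[s_1,s_0]$,
\begin{equation}\label{eq:holder}
\ln\Pp(\mathcal B)\ge-s^{-1}\ln\E Z^{1+s}-O(\ln N).
\end{equation}

\paragraph{Adding two vertices.}
For $0\le T<T_0$, draw $\tau_1,\dots,\tau_T$ independently from $P_\star$, and multiply $w$ by $\prod_{v\le T}\mathbf 1\{\eta_v=\tau_v\}/P_\star(\tau_v)$. This defines $Z_T$, and $\E Z^{1+s}\le\E Z_T^{1+s}$ by Jensen's inequality. Let $A_N=\E Z_T^{1+s}$ when $n_0=2\lfloor\varepsilon N\rfloor$, and let $m_N$ be the corresponding number of edges.

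Take as a base the system with $N$ vertices and $m_{N+2}-2d$ edges. The system defining $A_N$ arises from it by adding $d$ uniform edges, or $d+1$ for a fraction $O(\varepsilon)$ of the values of $N$. The system defining $A_{N+2}$ arises by adding two vertices and $2d$ edges. With probability $1-O(\varepsilon)$, all of these edges join the new vertices to uniform free half-edges. The two operations multiply $Z_T$ by factors $U_-,U_+\in[0,C]$, and
\[
\ln A_{N+2}-\ln A_N=\ln\E_sU_+^{1+s}-\ln\E_sU_-^{1+s}.
\]
Here $\E_s$ tilts the base by $Z_T^{1+s}$. We write $\langle\cdot\rangle$ for the weighted average over markings of the base, and $Q_s$ for the resulting joint law of $(G,\tau,\eta)$.

For a fixed marking, the mean over the added edges of the factor multiplying $w$ is $1+O_\varepsilon(|X|^2/N^2+1/N)$. To see this, note that when $\mu_F=\mu$ the new star and edge factors define a probability measure under which each letter has law $\mu$. The term linear in $\mu_F-\mu$ is thus a multiple of $\sum(\mu_F-\mu)=0$. Also, the increment of $X$ has mean $O_\varepsilon(|X|/N+1/N)$, so the penalty contributes only at second order. Using $U^{1+s}=U+s\psi(U)+O(s^2)$, we get
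\begin{equation}\label{eq:incr}
\frac{\ln A_{N+2}-\ln A_N}s=\E_s\big[\psi(U_+)-\psi(U_-)\big]+O_\varepsilon\Big(s+\frac{\E_s\langle|X|^2\rangle}{sN^2}+\frac1{sN}\Big).
\end{equation}

We average (\ref{eq:incr}) over $T$ uniformly, and over $s\in[s_1,s_0]$ with weight $ds/(s\ln(s_0/s_1))$. Let $\Lambda(s)=\ln\E_{Q_0}Z_T^s$, so that $-O(\ln N)\le\Lambda(s)/s\le CN$. The entropy of $Q_s$ relative to $Q_0$ is $s^2(\Lambda/s)'$. By (\ref{eq:annealed}) and the entropy inequality,
\[
\E_s\langle|X|^2\rangle/N\le s^2(\Lambda/s)'+O(\ln N).
\]
The middle error term in (\ref{eq:incr}) therefore has average at most $C/\ln(s_0/s_1)+o(1)$. Moreover $dQ_s/dQ_0\le e^{CsN}N^{O(1)}$. Thus, for small $s_0$, the event $\mathcal A$ holds and $|X|/N$ is as small as we wish, with $Q_s$-probability tending to one.

\paragraph{Evaluation of the increment.}
Let $m_h$ be the law of the letter of $h$ under $\langle\cdot\rangle$. We need three facts.

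First, the letters of $2d$ uniform free half-edges are nearly independent under $\langle\cdot\rangle$. This is the pinning argument of \cite{Mon,CKPZ}. Draw $G$ with weight $Z^{1+s}$, draw $\eta$ with weight $w$, and set $\tau_v=\eta_v$. The entropies $H_T=H(\eta_{T+1}\mid G,\eta_1,\dots,\eta_T)$ decrease and lie in $[0,d\ln2]$. By exchangeability, the conditional total correlation of $2d$ further stars is at most $2d(H_T-H_{T+2d})$, whose average over $T$ is $O(1/T_0)$. The law of $(G,\tau)$ under $Q_s$ has density at most $(\min P_\star)^{-sT}\le2$ with respect to this one. Restricting to free half-edges costs a factor $O_\varepsilon(1)$, and Pinsker's inequality gives the claim.

Second, the average of $m_h$ over free $h$ is close to $\mu$, because $X/N$ is small.

Third, $m_h(a,b)$ is close to $m_h(a)\mu(b|a)$ for most free $h$. To prove this, note that $w$ is proportional to
\[
e^{-M|X|^2/N}\,\lambda^{\#\{\text{zero stars}\}+\#\{(1,1)\text{ edges}\}}\prod_{h\text{ free}}q^{b_h}p^{1-b_h}.
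\]
Let $h$ be free and farther than $\ell+1$ from the pinned vertices. Flipping all incoming bits on its influence tree is an involution of the compatible markings in which $h$ is good, and it preserves $a_h$. At a descendant $h'$, the change $-a_{h'}\Delta b_{h'}$ in the number of zero stars cancels the change on the edge of $h'$. So raising $b_h$ from $0$ to $1$ multiplies $w$ by $(q/p)\lambda^{-a_h}$, up to a penalty factor close to one. This is the ratio $\mu(1|a_h)/\mu(0|a_h)$.

By compactness and continuity we may evaluate $\E_s[\psi(U_+)-\psi(U_-)]$, up to an average error $o_\delta(1)$, as if these facts were exact and the penalty absent. The third fact then reads
\[
\frac{m_h(a,b)}{\mu(a,b)}=c_h\Big(\frac{x_h}q\Big)^a\Big(\frac{1-x_h}p\Big)^{1-a},\qquad c_h=\frac{Z_e}{1-\theta qx_h},
\]
for some $x_h\in[0,1]$. By the second, the law $\pi$ of $x_h$ weighted by $c_h$ is a probability measure of mean $q$. By the first, $U_-$ is a product of $d$ independent edge factors and $U_+$ of two independent vertex factors. These have mean one and equal, respectively,
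\[
c_1c_2\,\frac{1-\theta x_1x_2}{Z_e}\qquad\text{and}\qquad c_1\cdots c_d\,\frac{1+(\lambda-1)P}{Z_v}.
\]
In both $\E\psi(U_+)$ and $\E\psi(U_-)$ the terms in $\ln c$ add up to $2d\,\E_\pi[c^{-1}\ln c]$, so they cancel. By (\ref{eq:H}), what remains is $2(\cH(\pi)-\Sigma)$.

Summing (\ref{eq:incr}) over $N$ in steps of two, the average of $s^{-1}\ln A_N$ is at most $N(\cH^*-\Sigma+o_\delta(1))$. Together with (\ref{eq:holder}), this proves the proposition. \qed

\section{Validity of the 1-\rsb\ approach}\label{sec:validity}

\subsection{A duality}

Put $\kappa_n=\theta^n/(n(n-1))$ for $n\ge2$, and
\[
f(z)=-\psi(1-\theta z)-yz/\lambda=\sum_n\kappa_n(z-z^n).
\]
Eq.~(\ref{eq:H}) becomes $\cH=\frac d{2Z_e}\E f(x_1x_2)-\frac\lambda{Z_v}\E f(1-P)$. For $S\ge0$, define $e_n(S)=\sum_{i=1}^{n-1}(1-e^{-S})^i$ and
\begin{align*}
g(S)&=\sum_n\kappa_ne_n(S)=e^Sf(1-e^{-S})=\theta\int_0^1\ln\frac{1+(\lambda-1)v}{1+(\lambda-1)ve^{-S}}\,dv,\\
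K(\xi,S)&=\sum_n\kappa_ne_n(\xi)e_n(S),\qquad I(\xi,S)=g(\xi)+g(S)-g(\xi+S).
\end{align*}
Differentiating the integral twice gives
\begin{equation}\label{eq:I}
I(\xi,S)=\theta\int_0^\xi\!\int_0^S\!\int_0^1\frac{z}{(1+z)^2}\,dv\,dt\,dt',\qquad z=(\lambda-1)ve^{-t-t'} .
\end{equation}
For $S>0$ define $S^*$ by $(e^S-1)(e^{S^*}-1)=\lambda$. The duality is
\begin{equation}\label{eq:dual}
I(\xi,S)=\lambda^{-1}(e^S-1)K(\xi,S^*).
\end{equation}
Indeed, let $x=1-e^{-\xi}$ and $x'=1-e^{-S^*}$, so that $1+(\lambda-1)e^{-S}=1/(1-\theta x')$. Both sides then equal $[x'f(x)+xf(x')-f(xx')]/(x'(1-x))$. Using (\ref{eq:dual}) twice and the symmetry of $I$,
\begin{equation}\label{eq:iso}
(e^S-1)(e^{S'}-1)K(S^*,S'^*)=\lambda K(S,S').
\end{equation}

Let $\xi$ have the law of $-\ln(1-x)$ under $(1-x)\pi(dx)/p$. As $\pi$ varies, we obtain exactly the laws on $[0,\infty)$ with $\E(e^\xi-1)\le r$, which we call {\it admissible}. Let $S_j$ be a sum of $j$ independent copies of $\xi$, and let $\xi,\xi'$ be two more. Put
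\[
L_j=j\E g(\xi)-\E g(S_j),\qquad F_j=L_{j+1}-L_j=\E I(\xi,S_j),\qquad\cK=\E K(\xi,\xi').
\]
By (\ref{eq:I}), $F_j$ is nondecreasing, with $F_0=0$. Since $\E(x-x^n)=p\E e_n(\xi)$, we have $\E f(x_1x_2)=2pq\E g(\xi)-p^2\cK$. Also $\E f(1-P)=p^d\E g(S_d)$. Hence
\begin{equation}\label{eq:HL}
\cH=\frac{pq}{Z_e}\Big(L_d-\frac d{2r}\cK\Big).
\end{equation}

\begin{lemma}\label{lem:fixed}
If $(d,y)$ is not valid, there is an admissible law with $L_d>d\cK/(2r)$ and
\begin{equation}\label{eq:fixed}
\E e_n(\xi)=\frac r\lambda\E\big[(e^{S_k}-1)e_n(S_k^*);\,S_k>0\big]\qquad(n\ge2).
\end{equation}
In particular $F_k=\cK/r$.
\end{lemma}

\begin{proof}
The admissible laws form a compact convex set on which (\ref{eq:HL}) is continuous. Let $\nu$ be a maximizer. Let $\nu^+$ be the law of $S_k^*$ weighted by $r(e^{S_k}-1)/\lambda$, completed by an atom at zero. By (\ref{eq:param}) these weights have total mass at most one, and $\nu^+$ is admissible. By (\ref{eq:dual}), the derivative of $L_d-d\cK/(2r)$ in the direction $\nu^+-\nu$ is $(d/r)\sum_n\kappa_n(\nu^+e_n-\nu e_n)^2$. It cannot be positive, which gives (\ref{eq:fixed}). Then (\ref{eq:dual}) gives $F_k=\cK/r$.
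\end{proof}

\subsection{Proof of Theorem~\ref{thm:small}}

Let $\xi$ equal $\xi_0=\ln(1+\sqrt\lambda)$ with a small probability $\epsilon$, and zero otherwise. Since $\xi_0^*=\xi_0$, we have $K(\xi_0,\xi_0)=\sqrt\lambda\,I(\xi_0,\xi_0)$. Therefore
\[
L_d=\frac{dk}{2\sqrt\lambda}\cK+O(\epsilon^3)=\sqrt\chi\,\frac{d\cK}{2r}+O(\epsilon^3),
\]
and $\cK$ is of order $\epsilon^2$. So $\chi>1$ implies $\cH^*>0$, and Proposition~\ref{prop:crit}(i) gives (i). At $r=r_d$ this is the instability exploited in \cite{Har,CH}.

For (ii), apply the Cauchy--Schwarz inequality for the positive kernel $K$ to (\ref{eq:dual}), and then use (\ref{eq:iso}). For every law and every $\lambda>1$ this gives
\begin{equation}\label{eq:CS}
\E I(\xi,\xi')\le\cK/\sqrt\lambda .
\end{equation}
Given $S$, put $\lambda'=1+(\lambda-1)e^{-S}$ and $\theta'=1-1/\lambda'$. By (\ref{eq:I}),
\[
I(\xi,S+\xi')-I(\xi,S)=(\theta/\theta')\,I_{\lambda'}(\xi,\xi').
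\]
Moreover $\cK_{\lambda'}\le(\theta'/\theta)^2\cK$ and $\lambda'\ge\lambda e^{-S}$. Applying (\ref{eq:CS}) at $\lambda'$, we find for an admissible law
\[
F_{j+1}-F_j\le\frac{\cK}{\sqrt\lambda}\,\E e^{S_j/2}\le\frac{\cK}{\sqrt\lambda}(1+r)^{j/2}.
\]
Thus $F_j\le W_j\cK/r$. For the law of Lemma~\ref{lem:fixed} we also have $F_j\le F_k=\cK/r$ for $j\le k$. As $L_d=\sum_{j\le k}F_j$, condition (\ref{eq:star}) implies validity. Finally, $W_k\ge1$, and $W_j$ decreases in $r$ for $j<k$. So (\ref{eq:star}) persists when $r$ increases, and (\ref{eq:main}) follows.

For $d=3$, (\ref{eq:star}) reads $W_1=\sqrt\chi/2\le1/2$, where $\chi=4/(2+r)$. This proves (iii). For $d=4,5$, (\ref{eq:star}) at $r=3$ reads $4/\sqrt{21}\le1$ and $11/\sqrt{85}\le3/2$. For larger degrees we use
\[
W_j\le s^{j-k}(s+1)/\sqrt r .
\]
At $r=3$ this bounds the sum in (\ref{eq:star}) by $1+\sqrt3<3$. For all $d\ge4$ we have $\rho(3)\le65/148<0.44$. \qed

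At $r=0.6$ the same bound on $W_j$, with the last five terms replaced by $1$, gives a sum below $9.4$. Hence
\begin{equation}\label{eq:large}
(d,y)\text{ is valid whenever }d\ge20\text{ and }r\ge0.6 .
\end{equation}

\subsection{Comparing degrees}

We now regard $r=r(d,y)$ as the solution of (\ref{eq:param}), and put $D(d,y)=d\,r(d,y)$. Note that $L_j$, $F_j$ and $\cK$ depend on $y$ and on the law of $\xi$, but not on the degree.

\begin{lemma}\label{lem:thin}
Let $(m,y)$ be valid and $\E(e^\xi-1)\le r$. If $0<z\le m$ and $zr\le D(m,y)$, then for every integer $d\ge1$,
\[
L_d+(z-d)F_{d-1}\le\frac{z^2\cK}{2D(m,y)} .
\]
In particular, $(d,y)$ is valid if $d\le m$ and $D(d,y)\le D(m,y)$.
\end{lemma}

\begin{proof}
Keep $\xi$ with probability $z/m$ and replace it by zero otherwise. The new law is admissible in degree $m$. Validity gives $\E L_J\le z^2\cK/(2D(m,y))$, where $J$ is binomial with parameters $m$ and $z/m$. By convexity, $L_J\ge L_d+(J-d)F_{d-1}$. For the last assertion take $z=d$.
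\end{proof}

\begin{lemma}\label{lem:semi}
For a fixed law with $\cK>0$ and $\lambda\ge27.5$, we have $\partial_y^2\ln(L_d/\cK)\ge-0.85$.
\end{lemma}

\begin{proof}
By (\ref{eq:I}), $L_d$ is a positive mixture of the functions $(\lambda-1)^2/[\lambda(1-v+\lambda v)^2]$ with $0<v\le1$. The logarithm of each has second derivative at least $-\frac12-2\lambda/(\lambda-1)^2\ge-0.58$. Such a lower bound passes to mixtures.

Let $[\cdot]$ be the average over $n$ with weights $\kappa_n(\E e_n)^2$. Then
\[
\partial_y^2\ln\cK=\frac{[n^2]-[n]^2-\lambda[n]}{(\lambda-1)^2}.
\]
The ratio $[n^2]/[n]$ is the mean of $n$ for the weights $(n-1)\theta^n(\E e_n/(n-1))^2$. The last factor is nonincreasing, so this mean is at most the one for the weights $(n-1)\theta^n$, namely $2\lambda$. Hence $\partial_y^2\ln\cK\le\lambda^2/(4(\lambda-1)^2)\le0.27$.
\end{proof}

Eq.~(\ref{eq:param}) makes sense for real $d$. With $u=p^k=r/(\lambda+r)$, it gives
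\begin{equation}\label{eq:deriv}
\begin{gathered}
\partial_y\ln D=c,\qquad\partial_d\ln D=\frac{c\,\omega}d,\\
c=\frac{1-u}{1-u+kq},\qquad\omega=\frac{p-u-d[\ln(1+r)-q]}{1-u}.
\end{gathered}
\end{equation}
Since $1+kq=p(1+D)$, and by comparison of power series in $q$,
\begin{equation}\label{eq:cbounds}
(1-u)\frac{1+r}{1+D}\le c\le\frac{1+r}{1+D},\qquad
\frac{q^2}2+\frac{q^3}3+\frac{q^4}4\le\ln(1+r)-q\le\frac{q^2}{2p^{2/3}} .
\end{equation}
Let $y_m$, $D_m$ and $c_m$ be the values of $y$, $D$ and $c$ at the zero $r_m$ of $\Sigma$ in degree $m$. The next lemma is proved in the appendix.

\begin{lemma}\label{lem:line}
Let $m\ge20$ and $\Delta=y_{m+1}-y_m$. Then $e^{y_m}\ge27.5$, $c_m\le0.197$, $r_{m+1}<r_m$, $0<\Delta\le0.055$ and
\[
\ln(D_{m+1}/D_m)\ge c_m\Delta+\Delta^2 .
\]
Moreover $y_m\to\infty$, and $D_m\ge1.6y_m-0.07$ whenever $y_m\ge4$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}

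{\it Step 1: $(m,y_m)$ is valid for $m\ge20$.} At this point $\Phi=y_m\rho(r_m)$. If $\cH^*$ were positive, Proposition~\ref{prop:crit}(i) and Jensen's inequality would give $\limsup\E\alpha(G_N)/N<\rho(r_m)$, contrary to (c).

\medskip
{\it Step 2: $(m,y)$ is valid for $y=y_m+t\Delta$, $0<t<1$.} Suppose not. Put $r=r(m,y)$ and take the law of Lemma~\ref{lem:fixed}. Keeping this law and $r$ fixed, define for other values $y'$
\[
R(y')=\frac{2rL_m(y')}{m\cK(y')},\qquad V(y')=\frac{rF_{m-1}(y')}{\cK(y')} .
\]
Thus $R(y)>1$. The dual variable $S^*$ increases with $\lambda$, and each $e_n$ is increasing. So (\ref{eq:dual}) at $y'$, combined with (\ref{eq:fixed}), gives
\[
V(y')\le e^{y-y'}\quad(y'<y),\qquad V(y')\ge e^{y-y'}\quad(y'>y).
\]

For $i=0,1$, apply Lemma~\ref{lem:thin} to the valid pair $(m+i,y_{m+i})$, with $d=m$ and $z=D_{m+i}/r$. This is allowed because $r_{m+i}\le r$. Writing $z=m(1+\zeta_i)$, we obtain
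\[
R(y_{m+i})\le1-\zeta_i\big(2V(y_{m+i})-1\big).
\]
Let $\ln(D_{m+1}/D_m)=c_m\Delta+\gamma$, so that $\gamma\ge\Delta^2$. Since $c$ decreases with $y$ at fixed degree, $0\le\ln(r/r_m)\le c_mt\Delta$. Hence
\[
-c_mt\Delta\le\zeta_0\le0,\qquad\zeta_1\ge c_m(1-t)\Delta+\gamma .
\]
Lemma~\ref{lem:semi} now yields
\begin{align*}
\ln R(y)&\le(1-t)\ln R(y_m)+t\ln R(y_{m+1})+0.425\,t(1-t)\Delta^2\\
&\le2c_mt(1-t)\Delta\big(e^{t\Delta}-e^{-(1-t)\Delta}\big)-t\gamma\big(2e^{-\Delta}-1\big)+0.425\,t\Delta^2\\
&\le t\Delta^2\big[2c_m+0.425-(1-2\Delta)\big].
\end{align*}
The last line uses $(1-t)e^{t\Delta}\le1$. The bracket is at most $0.394+0.425-0.89<0$, which contradicts $R(y)>1$.

\medskip
{\it Step 3: all $y\ge y_d$.} Choose $m\ge d$ with $y_m\le y<y_{m+1}$, so that $(m,y)$ is valid. By (\ref{eq:large}) we may assume $r=r(d,y)<0.6$. By Lemma~\ref{lem:thin} it remains to show that $D(d,y)\le D(m,y)$.

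Suppose first that $dr^2\le2$, and increase the real degree from $d$ to $m$ at fixed $y$. While $dr^2\le2$ we have $r<0.32$ and $D\ge\ln(1+\lambda/r)>4$, so $c<1/2$. Thus $\partial_d\ln(dr^2)=(2c\omega-1)/d<0$, and the condition $dr^2\le2$ persists. By (\ref{eq:cbounds}),
\[
(1-u)\omega\ge p-p^{4/3}-u\ge\frac{pq}3-\frac r{27.5}>0 .
\]
So $D$ increases, as required.

Suppose next that $dr^2>2$. Start from $d=20$, $r=\sqrt{0.1}$, where $y>4.06$ and $D<6.33$. Move along the curve $dr^2=2$ up to the given degree, and then increase $r$. On the first leg, $c<0.19$ and $\omega\le p-p^2\le1/4$, so that
\[
0<\frac{dD}{dy}=\frac{cD}{1-2c\omega}\le\frac{1+r}{0.9}<1.6 .
\]
On the second leg, $0<dD/dy=cD\le1+r<1.6$. Hence $y>4.06$ and $D(d,y)\le1.6y-0.166$. In particular $y_m>4$, and Lemma~\ref{lem:line} gives
\[
D(m,y)\ge D_m\ge1.6(y-0.055)-0.07=1.6y-0.158 .
\]
This completes the proof. \qed

\section{Conclusion}

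For $d\ge20$ the negative complexity of the hard-core model is the exact upper tail rate of the independence ratio, from the typical graphs to the bipartite ones. In every degree, the instability at large $y$ noted in \cite{Riv04} leaves the rate unchanged, whereas the instability of the second kind destroys the formula. For $d=3$ and $d\ge20$ the latter is the only obstruction on the negative branch.

We have not settled whether this is also so for $4\le d\le19$, where a bounded interval of $r$ remains between $\chi=1$ and condition (\ref{eq:star}). On that interval, Proposition~\ref{prop:crit} reduces the question to the sign of (\ref{eq:HL}). The lower tail, and the spin glass and lattice glass models of \cite{Riv04}, are not treated here.

\appendix
\section{Appendix: The line of zero complexity}

We prove Lemma~\ref{lem:line} by following the zero of $\Sigma$ in the real degree $d$, within the region
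\[
d\ge20,\qquad\lambda\ge27.5,\qquad D\ge5.5,\qquad Dr\le1.52 .
\]
For $d=20$ we have $\chi(0.2750)>0.9918$ and $\chi(0.2751)<0.9908$. By (b), $0.2750<r_{20}<0.2751$, which gives $\lambda>27.52$, $D>5.5$ and $Dr<1.514$. The line thus starts in the region.

\subsection{Bounds in the region}

In the region, $r<0.276$, $p>0.7836$ and $u<0.01$. From (\ref{eq:cbounds}),
\begin{equation}\label{eq:region}
c\le0.197,\qquad dc\ge0.837/q,\qquad0.22\le\omega\le1-3.5q .
\end{equation}
For the lower bound on $\omega$, use $\omega\ge p-0.76p^{4/3}-0.01$ and concavity in $p$. For the upper bound, use $\omega\le p-d[\ln(1+r)-q]$ and $dq=Dp\ge5.5p$.

Put $J=1+2r+r^2/\lambda$ and $z=\theta r/J\le0.178$. Eq.~(\ref{eq:cavity}) can be written
\[
\frac Jr\Sigma=A+\frac{BD}2-y,\qquad A=-\frac Jr\ln(1-z),\qquad B=\frac{f(q^2)}{q^2}.
\]
With $B_0=\theta-y/\lambda\ge0.8431$, power series give
\[
\theta+\frac{\theta^2r}{2J}\le A\le1.11,\qquad\frac{\theta^2q^2}2\le B_0-B\le\frac{\theta^2r^2}{2(1+2r)} .
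\]
Let $\mathcal S=\sum_{j\ge1}jz^j/(j+1)$, which lies between $z/(2(1-z))$ and $z/(2(1-z)^2)$. Treating $y,r,D$ as independent variables,
\begin{align*}
\lambda\partial_yA&=\frac1{1-z}+\frac{\theta r^2\mathcal S}J\le1.23,&
r\partial_rA&=\frac{\theta(1-r^2/\lambda)\mathcal S}J,\\
\lambda\partial_yB&=y+\ln(1-\theta q^2)\le y,&
r\partial_rB&=-2p\theta\sum_{j\ge1}\frac{(\theta q^2)^j}{j+1}.
\end{align*}
Define $P_1=\partial_y(A+BD/2)$, $P_2=-r\partial_r(A+BD/2)$ and $Y=cBD/2$. These formulas give
\begin{equation}\label{eq:P2}
-\frac r{2(1+r)^2}\le P_2\le\frac{\theta^2r\,(Dr/2-0.49)}{(1+r)(1+2r)}\le0.0377 .
\end{equation}
From (\ref{eq:cbounds}), (\ref{eq:region}), $B\ge0.8$ and $D\le1.52/r$,
\[
0.334(1+r)\le Y\le\frac{B_0}2\,\frac{1-0.46q^2}{1-0.343q}\le0.53B_0 .
\]

Now assume $\Sigma=0$. Since $A-\theta\ge(B_0-B)D/2$, we have $y\ge\theta+B_0D/2$. Writing $y=\ln27.5+\tau$, it follows that $D/2\le2.79+1.19\tau$ and
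\[
\lambda P_1\le10.48+6.74\tau+1.19\tau^2 .
\]
As $B_0=1-(1+y)/\lambda$ and $\lambda\ge27.5(1+\tau+\tau^2/2)$, we get for $0\le\beta\le0.73$
\[
P_1+\beta B_0\le\beta+(10.48-4.314\beta)/27.5 .
\]
Take $\beta=0.53$ and then $\beta=0.73$. With $P_0=1-P_1-Y$, this yields
\begin{equation}\label{eq:P0}
P_0\ge0.172,\qquad Y\le2.7P_0 .
\end{equation}

\subsection{Following the line}

Primes denote derivatives in $d$ along $\Sigma=0$. By (\ref{eq:deriv}), $(\ln D)'=c\omega/d+cy'$, and differentiation of $y=A+BD/2$ gives
\begin{equation}\label{eq:ode}
P_0\,y'=\frac{Y\omega}d+P_2\,\frac{1-c(\omega+dy')}d .
\end{equation}
The total coefficient $P_0+cP_2$ of $y'$ is positive, so the implicit function theorem applies. Also $Y\omega\ge0.073(1+r)>r/(2(1+r)^2)$, so $y'>0$. If $y'$ is replaced by $(2.7\omega+0.22)/d$, then $c(\omega+dy')<1$, and by (\ref{eq:P2}) and (\ref{eq:P0}) the left side of (\ref{eq:ode}) is at least the right side. Hence
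\[
0<y'\le(2.7\omega+0.22)/d .
\]
It follows that $\lambda$ and $D$ increase and that $r$ decreases. On the boundary $Dr=1.52$ we have $\omega\le p-0.76p^2\le0.32$, and so $d(\ln Dr)'=2c(\omega+dy')-1<0$. The line therefore stays in the region for all $d\ge20$. By (a), it passes through the points $(m,y_m)$. If $y$ stayed bounded, then so would $D$, and $\lambda\le re^D$ would tend to zero. Thus $y_m\to\infty$.

Put $\Gamma=c\omega/d$. By (\ref{eq:region}), $dc\ge2.929/(1-\omega)$, while
\[
(1-\omega)\frac{(2.7\omega+0.22)^2}\omega\le(1-\omega)(7.29\omega+1.408)\le2.6 .
\]
Therefore $\Gamma\ge1.12\,y'^2$. Also $\Gamma\le0.197\,q(1-3.5q)/(5.5p)\le0.0033$, whence $y'\le0.055$ and $\Delta\le0.055$.

Next, $1/c=1+kq/(1-u)$, and $u$ decreases along the line. Hence
\[
-c'\le c\Big[\frac{q+1/k}d+\Gamma+cy'\Big]\le1.43\,\Gamma+0.039\,y' .
\]
Integrate over $m\le d\le m+1$, and use $\int y'^2\ge\Delta^2$:
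\[
\ln\frac{D_{m+1}}{D_m}-c_m\Delta=\int\big[\Gamma+(c-c_m)y'\big]\ge(1-1.43\Delta)\int\Gamma-0.02\Delta^2\ge\Delta^2 .
\]

Finally, suppose that $y\ge4$ and $D\le1.6y-0.07$ at some point of the line. Then $y\le1.11+B_0D/2$ gives
\[
0.2y+(1+y)e^{-y}(0.8y-0.035)\le1.075 .
\]
The left side exceeds $1.089$ at $y=4$. Its derivative is at least $0.2-0.8e^{-y}(y^2-y-1)$, which is positive for $y\ge4$. This contradiction completes the proof. \qed

\end{document}
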